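# A short proof of the Winter–Zähle theorem on fractal curvature measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Winter and Zähle proved that the rescaled curvature measures of the parallel sets of a self-similar set converge to a multiple of Hausdorff measure. The convergence holds in logarithmic mean, and as an essential limit in the non-arithmetic case. We give a short proof of both assertions under the original hypotheses. It rests on one estimate: these measures satisfy Hutchinson's invariance equation, with shifted radii, up to an error $O(\varepsilon^\gamma)$ in total variation. The existence of the total fractal curvatures, an input to the original proof, is proved along the way.

## 1. The theorem

Let $S_1,\dots,S_N$ be contracting similarities of $\mathbb R^d$ with ratios $r_i$ and attractor $F$, satisfying the open set condition. By Schief [Sc], we may fix a bounded open set $O$ that meets $F$ and whose images $S_iO$ are disjoint subsets of $O$. Fix also $R>\sqrt2\operatorname{diam}F$.

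Let $D$ solve $\sum_i r_i^D=1$, and let $\mu$ be the normalized $D$-dimensional Hausdorff measure on $F$. For a finite word $w=w_1\dots w_n$, possibly empty, put
$$S_w=S_{w_1}\circ\dots\circ S_{w_n},\qquad r_w=r_{w_1}\cdots r_{w_n},\qquad p_w=r_w^D,\qquad \ell_w=-\ln r_w .$$
Put $\eta=\sum_ip_i\ell_i$. The set $F$ is *non-arithmetic* if no group $h\mathbb Z$ contains all the $\ell_i$.

Write $K_\varepsilon=\{x:\operatorname{dist}(x,K)\le\varepsilon\}$. A radius $\varepsilon$ is *regular* for a compact set $K$ if the closure of $(K_\varepsilon)^c$ has positive reach and $\partial K_\varepsilon$ is a Lipschitz manifold (locally a Lipschitz graph). The curvature measures $C_k(K_\varepsilon,\cdot)$ are defined as follows.

- For $k=d$, take Lebesgue measure on $K_\varepsilon$.
- For $k=d-1$, take $\frac12\mathcal H^{d-1}$ on $\partial K_\varepsilon$.
- For $k\le d-2$ and regular $\varepsilon$, take $(-1)^{d-1-k}$ times Federer's $k$-th curvature measure [Fed] of the closure of $(K_\varepsilon)^c$. For other $\varepsilon$, take $0$.

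We write $C_k^{\rm var}$ for the variation measure and $C_k(K_\varepsilon)$ for the total mass. Set
$$V=\bigcup_iS_iO,\qquad B_t=(V^c)_t .$$
For $0<\varepsilon<R$, let $\Sigma(\varepsilon)$ be the set of words $\sigma$ with $Rr_\sigma<\varepsilon\le Rr_{\sigma^-}$, where $\sigma^-$ is $\sigma$ without its last letter. The *cells* $(S_\sigma F)_\varepsilon$, $\sigma\in\Sigma(\varepsilon)$, have union $F_\varepsilon$. Let $\Sigma_b(\varepsilon)$ consist of those $\sigma\in\Sigma(\varepsilon)$ whose cell meets $B_\varepsilon$.

**Theorem** (Winter–Zähle [WZ, Theorem 2.3]). *Let $k\in\{0,\dots,d\}$. If $k\le d-2$, assume:*

*(i) almost every $\varepsilon\in(0,R)$ is regular for $F$ (this is automatic for $d\le3$ by Fu [Fu]);*

*(ii) there is a constant $c_k$ such that, for almost every $\varepsilon\in(0,R)$ and all $\sigma\in\Sigma_b(\varepsilon)$,*
$$C_k^{\rm var}\Big(F_\varepsilon,\ \partial(S_\sigma F)_\varepsilon\cap\partial\bigcup_{\sigma'\in\Sigma(\varepsilon)\setminus\{\sigma\}}(S_{\sigma'}F)_\varepsilon\Big)\le c_k\varepsilon^k .$$

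*Put $\nu_\varepsilon=\varepsilon^{D-k}C_k(F_\varepsilon,\cdot)$. Then there is a real number $c$ with the following properties.*

*(a) As $\delta\to0$, the measures $\displaystyle\frac1{|\ln\delta|}\int_\delta^1\nu_\varepsilon\,\frac{d\varepsilon}\varepsilon$ converge weakly to $c\mu$.*

*(b) If $F$ is non-arithmetic, then $\nu_\varepsilon\to c\mu$ weakly as $\varepsilon\to0$ outside a fixed Lebesgue null set.*

Testing (a) against the function $1$ shows that $c$ is the total fractal curvature $C_k^f(F)$. The proof also gives the known formula
$$c=\frac1\eta\int_0^1\varepsilon^{D-k-1}\Big(C_k(F_\varepsilon)-\sum_i\mathbf 1_{(0,r_i]}(\varepsilon)\,C_k((S_iF)_\varepsilon)\Big)\,d\varepsilon.\tag{1}$$

## 2. Earlier proofs and what is new

Winter [Wi] proved the theorem for polyconvex parallel sets. Zähle [Za] proved convergence of the total masses under (i) and (ii), extending results on the Minkowski content such as that of Gatzouras [Ga]. The proof in [WZ] takes Zähle's theorem as given and then needs:

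- an extension of (ii) from boundary cells to all cells;
- two-parameter estimates near the boundaries of all generations of open sets $S_wO$, based on a counting lemma from [Wi];
- upper and lower estimates for the positive and negative variations on each $S_wO$, and averaged versions;
- Prokhorov's theorem, and identification of subsequential limits on a specially constructed generator of the Borel sets.

Rataj and Zähle [RZ] proved (a) under a weaker hypothesis, keeping this localization argument. The simplest earlier proof of (a) known to me is that of Bohl and Zähle [BZ]. It constructs covariant neighbourhood nets, obtains pointwise curvature densities from Birkhoff's ergodic theorem, and integrates them using uniform integrability. It does not give (b), and it refers back to [WZ] to derive its hypothesis from (ii). It also covers normal directions and weaker integrability assumptions, which are not treated here.

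**What is new** is a proof of both (a) and (b) from the single estimate
$$\Big\|\nu_\varepsilon-\sum_ip_i\,S_i\nu_{\varepsilon/r_i}\Big\|=O(\varepsilon^\gamma).\tag{$*$}$$
Here $S\nu=\nu\circ S^{-1}$, and $\|\cdot\|$ is the total variation norm. The estimate involves only the first generation, so (ii) suffices exactly as stated. It can be iterated because similarities preserve the norm, so deeper generations need no further geometry. The proof uses none of the four items above, nor Zähle's limit theorem, ergodic theory or the lattice renewal theorem. Part (a) uses no renewal theorem at all.

Several ideas are borrowed, and are proved here in the form needed. The scalar renewal equation and the use of a cylinder lying inside the open set come from the line of work [La, Ga, Wi]. Splitting a cell into its overlap and the remainder is as in [Za, WZ], and [WZ] also bounds the total variation by a geometric series. Step 4 is Hutchinson's contraction argument [Hu] with an error term.

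## 3. Standard facts

The first three facts concern parallel sets of general compact sets and do not involve self-similarity.

**(F1) Scaling and locality** [Fed]. In this statement the radii are assumed regular if $k\le d-2$. For a similarity $S$ of ratio $r$,
$$C_k((SK)_{r\varepsilon},S(\cdot))=r^kC_k(K_\varepsilon,\cdot).$$
If two parallel sets agree in an open set, their curvature measures agree there. The measure $C_k(K_\varepsilon,\cdot)$ is carried by $K_\varepsilon$, and by $\partial K_\varepsilon$ if $k<d$.

**(F2) Large radii** [Za, Theorem 4.1]. If $R>\sqrt2\operatorname{diam}K$, then every $\varepsilon\ge R$ is regular for $K$, and $\varepsilon^{-k}\|C_k(K_\varepsilon,\cdot)\|$ is bounded on $[R,\infty)$.

**(F3) Continuity** [RWZ, Lemma 2.4 and the remark following it]; see also [RW] for $k=d-1$. The map $\varepsilon\mapsto C_k(K_\varepsilon,\cdot)$ is weakly continuous at every non-critical value of $\operatorname{dist}(\cdot,K)$. For $k\ge d-1$ it is weakly continuous almost everywhere.

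Here a point is *critical* if it lies in the convex hull of its nearest points in $K$. All but countably many regular radii are non-critical. To see this, discard the countably many local maximum values of the distance function. For any remaining regular $\varepsilon$, a point $x$ at distance $\varepsilon$ from $K$ lies on the Lipschitz boundary $\partial K_\varepsilon$. It is therefore the apex of an open truncated cone outside $K_\varepsilon$. The axis $v$ of this cone satisfies $\langle v,y-x\rangle<0$ for every nearest point $y$, so $x$ is not critical.

Thus, under the hypotheses of the theorem, $\varepsilon\mapsto\nu_\varepsilon$ is weakly continuous almost everywhere. In particular it is measurable.

**(F4) Invariance** [Hu]. We have $F\subset\overline O$ and $\mu=\sum_ip_iS_i\mu$. By iteration, $\mu=\sum_wp_wS_w\mu$, where $w$ runs over all words of a given length, or over $\Sigma(\varepsilon)$.

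**(F5) The key renewal theorem** [Fel, XI.1]. Let $z$ vanish on $(-\infty,0)$, be continuous almost everywhere, and satisfy $|z(t)|\le Ae^{-\gamma t}$ with $\gamma>0$. Such a function is directly Riemann integrable. In the non-arithmetic case,
$$\sum_wp_w\,z(t-\ell_w)\longrightarrow\frac1\eta\int_0^\infty z(s)\,ds\qquad(t\to\infty),$$
where the sum is over all finite words.

## 4. Proof of the theorem

Let $E\subset(0,R)$ be the null set of exceptions to (i) and (ii), with $E=\emptyset$ if $k\ge d-1$. Put
$$G=(0,\infty)\setminus\bigcup_wr_wE .$$
Then $G$ has full measure, and $\varepsilon\in G$ implies $\varepsilon/r_w\in G$ for every word $w$. The symbol $\lesssim$ means inequality up to a constant that does not depend on the radius or the cell.

### Step 1. The boundary layer carries little curvature

*There is $\gamma>0$ such that*
$$|\nu_\varepsilon|(B_\varepsilon)\lesssim\varepsilon^\gamma\qquad(\varepsilon\in G,\ \varepsilon<R/r_{\min}).\tag{2}$$

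By (F2) we may assume $\varepsilon<R$. Let $\sigma\in\Sigma_b(\varepsilon)$, let $P$ be its cell, and let $Q$ be the union of all other cells. Since $\varepsilon/r_\sigma>R$, scaling and (F2) give $\|C_k(P,\cdot)\|\lesssim\varepsilon^k$. We claim that
$$C_k^{\rm var}(F_\varepsilon,P)\lesssim\varepsilon^k .$$
For $k=d$ this is immediate. For $k=d-1$ it follows from $P\cap\partial F_\varepsilon\subset\partial P$. For $k\le d-2$, the curvature measures of $F_\varepsilon$ and $P$ agree on the open set $Q^c$. The remaining set $P\cap Q\cap\partial F_\varepsilon$ lies in $\partial P\cap\partial Q$, where (ii) applies. This proves the claim.

Since $\varepsilon\le Rr_\sigma/r_{\min}$, we obtain $|\nu_\varepsilon|(P)\lesssim\varepsilon^D\lesssim p_\sigma$. Moreover $S_\sigma F\subset B_{3\varepsilon}$, because $P$ meets $B_\varepsilon$ and $\operatorname{diam}S_\sigma F<\varepsilon$. The cells indexed by $\Sigma_b(\varepsilon)$ cover $F_\varepsilon\cap B_\varepsilon$, so (F4) gives
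$$|\nu_\varepsilon|(B_\varepsilon)\lesssim\sum_{\sigma\in\Sigma_b(\varepsilon)}p_\sigma\le\mu(B_{3\varepsilon}).$$

It remains to bound $\mu(B_t)$. The open set $V$ meets $F$, since it contains $S_1(O\cap F)$. Hence there is a nonempty word $u$ with $\alpha:=\operatorname{dist}(S_uF,V^c)>0$. Put $q=r_{\min}^{|u|}$.

If $|w|=|u|$, then $S_wV\subset V$ gives $S_w^{-1}B_t\subset B_{t/r_w}\subset B_{t/q}$. If $t<\alpha$, then $S_u^{-1}B_t$ misses $F$. Therefore
$$\mu(B_t)=\sum_{|w|=|u|}p_w\,\mu(S_w^{-1}B_t)\le(1-p_u)\,\mu(B_{t/q})\qquad(t<\alpha).$$
Choose $\gamma>0$ with $1-p_u\le q^\gamma$. Iterating until the radius is at least $\alpha$ gives $\mu(B_t)\le(t/\alpha)^\gamma$. This proves (2).

### Step 2. Approximate invariance

*Estimate $(*)$ holds for $\varepsilon\in G$, $\varepsilon<R$.*

Let $U_i$ be the set of points whose closed $\varepsilon$-ball lies in $S_iO$. The sets $U_i$ are open and disjoint. For $j\ne i$, the set $S_jF\subset\overline{S_jO}$ misses $S_iO$. Hence $F_\varepsilon$ and $(S_iF)_\varepsilon$ agree in $U_i$, and (F1) gives
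$$\nu_\varepsilon=\varepsilon^{D-k}C_k((S_iF)_\varepsilon,\cdot)=p_i\,S_i\nu_{\varepsilon/r_i}\qquad\text{on }U_i .$$
Cancelling these equal parts, we get
$$\Big\|\nu_\varepsilon-\sum_ip_iS_i\nu_{\varepsilon/r_i}\Big\|\le|\nu_\varepsilon|\Big(\bigcap_iU_i^c\Big)+\sum_ip_i\,|\nu_{\varepsilon/r_i}|\big(S_i^{-1}U_i^c\big).$$
A ball contained in $V$ is connected, so it lies in a single $S_iO$. Thus $\bigcap_iU_i^c=B_\varepsilon$. Also $S_i^{-1}U_i^c=(O^c)_{\varepsilon/r_i}\subset B_{\varepsilon/r_i}$. Now (2) bounds every term, and $(*)$ follows.

In particular,
$$\|\nu_\varepsilon\|\le\max_i\|\nu_{\varepsilon/r_i}\|+O(\varepsilon^\gamma).$$
Apply this repeatedly until the radius enters $[R,R/r_{\min})$, where (F2) bounds the norm. Each application multiplies the radius by at least $1/r_{\max}$, so the errors total $\lesssim R^\gamma\sum_{j\ge0}r_{\max}^{j\gamma}$. Any radii in $[R,1]$ are covered directly by (F2). Hence
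$$M:=\sup\{\|\nu_\varepsilon\|:\varepsilon\in G,\ \varepsilon\le1\}<\infty.\tag{3}$$

### Step 3. The total mass

Call $t$ *good* if $e^{-t}\in G$. Put $m(t)=\nu_{e^{-t}}(\mathbb R^d)$ for $t\ge0$ and $m(t)=0$ for $t<0$, and let
$$z(t)=m(t)-\sum_ip_i\,m(t-\ell_i).\tag{4}$$
Both functions are continuous almost everywhere by (F3). By (3) and $(*)$, there is a constant $A$ such that $|m(t)|\le M$ and $|z(t)|\le Ae^{-\gamma t}$ for all good $t$. Define
$$c=\frac1\eta\int_0^\infty z(t)\,dt.$$
With $\varepsilon=e^{-t}$, this is formula (1).

Integrating (4) and using $\sum_ip_i=1$ gives
$$\int_0^sz(t)\,dt=\sum_ip_i\int_0^{\ell_i}m(s-v)\,dv .$$
Average this identity over $s\in[0,T]$. The left side then tends to $\eta c$ as $T\to\infty$. Since $m$ is essentially bounded, the right side becomes $\frac\eta T\int_0^Tm(t)\,dt+O(1/T)$. Thus
$$\frac1T\int_0^Tm(t)\,dt\longrightarrow c.\tag{5}$$

Now suppose that $F$ is non-arithmetic. Iterating (4) gives $m(t)=\sum_wp_w\,z(t-\ell_w)$, a sum with finitely many nonzero terms. For good $t$, all the arguments $t-\ell_w$ are good. We may therefore truncate $z$ at $\pm Ae^{-\gamma t}$ without changing this sum or the integral of $z$. The truncated function is still continuous almost everywhere, so (F5) gives
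$$m(t)\longrightarrow c\qquad(t\to\infty,\ t\text{ good}).\tag{6}$$

### Step 4. Test functions

Let $f$ be bounded and continuous, and write $\nu(f)=\int f\,d\nu$. The compact set $K=\{x:\operatorname{dist}(x,F)\le1\}$ contains every $S_wK$. Let $\omega_n$ be the largest oscillation of $f$ on a set $S_wK$ with $|w|=n$. By uniform continuity on $K$, we have $\omega_n\to0$.

Fix $n$. Applying $(*)$ $n$ times gives
$$\nu_\varepsilon(f)=\sum_{|w|=n}p_w\,\nu_{\varepsilon/r_w}(f\circ S_w)+o(1)\qquad(\varepsilon\to0,\ \varepsilon\in G).\tag{7}$$
For small $\varepsilon$, each $\nu_{\varepsilon/r_w}$ is carried by $K$ and has norm at most $M$. On $K$, the function $f\circ S_w$ is within $\omega_n$ of the constant $a_w=\mu(f\circ S_w)$. Hence, as $t\to\infty$ through good values,
$$\Big|\nu_{e^{-t}}(f)-\sum_{|w|=n}p_wa_w\,m(t-\ell_w)\Big|\le M\omega_n+o(1).\tag{8}$$
By (F4), the coefficients $p_wa_w$ add up to $\mu(f)$.

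All functions in (8) are bounded for good $t\ge0$. By (5), each shift $m(t-\ell_w)$ has limiting mean $c$. Averaging (8) therefore gives
$$\limsup_{T\to\infty}\Big|\frac1T\int_0^T\nu_{e^{-t}}(f)\,dt-c\,\mu(f)\Big|\le M\omega_n .$$
Letting $n\to\infty$ proves (a), with $\delta=e^{-T}$.

In the non-arithmetic case, (6) and (8) give
$$\limsup_{\varepsilon\to0,\ \varepsilon\in G}|\nu_\varepsilon(f)-c\,\mu(f)|\le M\omega_n .$$
Letting $n\to\infty$ proves (b), since $G$ does not depend on $f$. ∎

**Remark.** The complement of $G$ is the exceptional set $\mathcal N^*$ of [WZ]. For $k\ge d-1$ we took it to be empty, so (b) is then an ordinary weak limit. The bound (3) recovers [WZ, Theorem 2.2]. The limits (5) and (6) recover the convergence of total curvatures that [WZ] imports from [Za].

## References

[BZ] T. J. Bohl and M. Zähle, *Curvature-direction measures of self-similar sets*, Geom. Dedicata 167 (2013); arXiv:1111.4457.

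[Fed] H. Federer, *Curvature measures*, Trans. Amer. Math. Soc. 93 (1959).

[Fel] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed., Wiley, 1971.

[Fu] J. H. G. Fu, *Tubular neighborhoods in Euclidean spaces*, Duke Math. J. 52 (1985).

[Ga] D. Gatzouras, *Lacunarity of self-similar and stochastically self-similar sets*, Trans. Amer. Math. Soc. 352 (2000).

[Hu] J. E. Hutchinson, *Fractals and self-similarity*, Indiana Univ. Math. J. 30 (1981).

[La] S. P. Lalley, *The packing and covering functions of some self-similar fractals*, Indiana Univ. Math. J. 37 (1988).

[RW] J. Rataj and S. Winter, *On volume and surface area of parallel sets. II. Surface measures and (non-)differentiability of the volume*, arXiv:2301.07429.

[RWZ] J. Rataj, S. Winter and M. Zähle, *Mean Lipschitz–Killing curvatures for homogeneous random fractals*, J. Fractal Geom. 10 (2023); arXiv:2107.14431.

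[RZ] J. Rataj and M. Zähle, *Curvature densities of self-similar sets*, Indiana Univ. Math. J. 61 (2012); arXiv:1009.6162.

[Sc] A. Schief, *Separation properties for self-similar sets*, Proc. Amer. Math. Soc. 122 (1994).

[Wi] S. Winter, *Curvature measures and fractals*, Dissertationes Math. 453 (2008).

[WZ] S. Winter and M. Zähle, *Fractal curvature measures of self-similar sets*, Adv. Geom. 13 (2013); arXiv:1007.0696.

[Za] M. Zähle, *Lipschitz–Killing curvatures of self-similar random fractals*, Trans. Amer. Math. Soc. 363 (2011); arXiv:1009.6166.
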